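\documentclass[a4paper,11pt,twoside]{amsart}

\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ee}{\mathbf e}
\newcommand{\smat}[4]{\bigl(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\bigr)}

\begin{document}

\title[On the non-triviality of self-points]{On the non-triviality of self-points on elliptic curves over the rationals}
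\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The self-points of an elliptic curve $E_{/\Q}$ of conductor $N$ are the images under the modular parametrization of the points $(E,C)$ of $X_0(N)$. Wuthrich conjectured that, in the absence of complex multiplication, they have infinite order and satisfy only the obvious relations. We prove that every elliptic curve over $\Q$ has a self-point of infinite order, and that the whole conjecture holds when the Galois action on $E[N]$ is large. We also prove that, with finitely many exceptions, every self-point has infinite order on curves whose mod $\ell$ representations are surjective at the bad primes $\ell>37$. The main tool is an $\ell$-adic theorem of Rolle type for functions of trace zero along a lifting of Frobenius.
\end{abstract}

\maketitle

\section{Introduction}

Let $E_{/\Q}$ be an elliptic curve of conductor $N$ and let $f=\sum a_nq^n$ be the associated newform (\cite{bcdt}). Fix a non-constant morphism
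\[ \varphi:X_0(N)\longrightarrow E \]
defined over $\Q$ with $\varphi(\infty)=0$. An elliptic curve $A_{/\bar\Q}$ and a cyclic subgroup $C\subset A$ of order $N$ determine a \emph{modular point} $\varphi(A,C)\in E(\bar\Q)$. Heegner points arise in this way from curves $A$ with complex multiplication. Another natural choice, studied by Delaunay and Wuthrich (\cite{dw}, \cite{w}), is $A=E$. If $\cC$ is the set of cyclic subgroups of $E$ of order $N$, the points
\[ P_C:=\varphi(E,C)\in E\bigl(\Q(E[N])\bigr),\qquad C\in\cC, \]
are called the \emph{self-points} of $E$.

Some relations among them are forced. Let $p$ be a prime dividing $N$. Since $f$ is new, the trace of $\varphi$ down to $X_0(N/p)$ is constant, and by the Manin--Drinfeld theorem this constant is torsion. Thus
\begin{equation} \label{old-eq}
\sum_{pC=C'}\varphi(A,C)\quad\text{is torsion}
\end{equation}
for every $A$ and every cyclic $C'\subset A$ of order $N/p$. The orthogonal complement of these relations is the space
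\[ W:=\Big\{\xi:\cC\rightarrow\Q\;\Big|\;\sum_{pC=C'}\xi(C)=0\ \text{ for all $p|N$ and all $C'$}\Big\}, \]
of dimension $\delta(N):=\prod_{p^k\|N}\lceil p^k-p^{k-2}\rceil$. The following is conjectured in \cite{w}.

\begin{conj}[Wuthrich] \label{conj}
If $E$ has no complex multiplication then the map
\[ W\longrightarrow E(\bar\Q)\otimes\Q,\qquad\xi\longmapsto\sum_{C\in\cC}\xi(C)P_C \]
is injective. In particular, every self-point has infinite order and the self-points generate a group of rank $\delta(N)$.
\end{conj}

Our first result requires no hypothesis on $E$.

\begin{thm} \label{main-thm}
Every elliptic curve over $\Q$ has a self-point of infinite order.
\end{thm}

So every $E_{/\Q}$ has positive rank over its $N$-division field. Now write $\rho_{E,m}$ for the Galois representation on $E[m]$.

\begin{thm} \label{full-thm}
Suppose that $E$ has no complex multiplication, that $\rho_{E,p^k}$ is surjective whenever $p^k\|N$, and that the image of $\rho_{E,N}$ has index at most $2$ in $GL_2(\Z/N\Z)$. Then Conjecture \ref{conj} holds for $E$.
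\end{thm}

These conditions hold for every Serre curve (in the sense of \cite{j}) whose $2$-adic representation is surjective. For smaller Galois images we prove

\begin{thm} \label{every-thm}
Fix a number $B$, and consider the elliptic curves $E_{/\Q}$ without complex multiplication such that $\rho_{E,\ell}$ is surjective for all primes $\ell>B$ dividing $N$. Up to isomorphism, only finitely many of them have a self-point of finite order.
\end{thm}

It is expected that for $B=37$ the condition on $\rho_{E,\ell}$ is always satisfied (this is Serre's uniformity problem, cf. \cite{s2}). We stress that we do not prove Conjecture \ref{conj} for all curves; what is left open is described in Section \ref{final-sec}.

Curves of prime conductor were treated in \cite{dw}. In \cite{w} Wuthrich studies semistable curves in detail, and proves the conclusion of Theorem \ref{main-thm} under the assumption that $j(E)\notin\frac12\Z$. His method is to evaluate the $q$-expansion of $\varphi$ at a Tate period of $E$, so it does not apply when $j(E)$ is an integer. To our knowledge, no general result was available in that case.

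We work instead at a prime $\ell$ of additive reduction. As in Coleman's effective form of Chabauty's method (\cite{c}), we bound the zeros of an $\ell$-adic integral by those of its integrand. The points we need to count are wildly ramified, and for such points no bound of this kind holds in general: the function $\log(1+z)$ has infinitely many zeros in the open unit disc while its derivative has none. The new observation is that relation \eqref{old-eq} rules out this behaviour. The argument makes no use of the equality $A=E$, and so it also gives

\begin{thm} \label{fibre-thm}
Suppose that $N$ is divisible by $8$ or by the square of an odd prime. Then every elliptic curve $A_{/\bar\Q}$ has a cyclic subgroup $C$ of order $N$ such that $\varphi(A,C)$ has infinite order.
\end{thm}

\noindent\emph{Notation and conventions.} We regard $\bar\Q$ as a subfield of $\C$ and of each $\C_\ell$. The absolute value and the valuation of $\C_\ell$ are normalized by $|\ell|=1/\ell$ and $v(\ell)=1$. By an \emph{open disc} we mean a rigid analytic space isomorphic to $\D:=\{z\in\C_\ell\mid|z|<1\}$. Zeros are counted with multiplicity. We fix a non-zero invariant differential $\omega$ on $E$. Finally, $\ee(z):=e^{2\pi i z}$, and a point $\tau$ of the upper half plane corresponds to the point $\bigl(\C/(\Z+\Z\tau),\langle1/N\rangle\bigr)$ of $X_0(N)$.

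\section{Analytic functions on $\ell$-adic discs}

\subsection{A theorem of Rolle type}

We say that a power series $\beta\in\C_\ell[[z]]$ is \emph{close to Frobenius} if all the coefficients of $\beta(z)-z^\ell$ have absolute value at most $|\ell|^{2/3}$. By Weierstrass preparation, such a series defines a finite map $\beta:\D\rightarrow\D$ of degree $\ell$.

\begin{lem} \label{rolle-lem}
Let $\beta$ be close to Frobenius and let $F\not=0$ be an analytic function on $\D$ whose trace along $\beta$ is zero. Let $Z$ be a finite union of fibres of $\beta$, each consisting of $\ell$ distinct points. If $F$ vanishes on $Z$ then $F'$ has at least $|Z|$ zeros in $\D$.
\end{lem}

\begin{proof} Choose $c\in\C_\ell$ with $|c|<1$ so close to $1$ that $Z\subset\{|z|\leq|c|\}$ and that $\eta:=|\ell|^{2/3}/|c|^\ell$ satisfies $\eta^2<|\ell|$. Replace $F(z)$, $\beta(z)$ and $Z$ by $F(cz)$, $\beta(cz)/c^\ell$ and $c^{-1}Z$. Then $F$ and $\beta$ belong to the Tate algebra $T:=\C_\ell\langle z\rangle$. Since $|\ell|\leq\eta$, for the Gauss norm we have
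\[ \|\beta-z^\ell\|\leq\eta,\qquad\|\beta'\|\leq\eta. \]
The reduction of $\beta$ is $z^\ell$, so $T$ is free over $T_0:=\C_\ell\langle\beta\rangle$ with orthonormal basis $1,z,\dots,z^{\ell-1}$. For $0<i<\ell$ the matrix of multiplication by $z^i$ has zero diagonal modulo elements of norm at most $\eta$. Hence the trace from $T$ to $T_0$ satisfies
\begin{equation} \label{trace-eq}
\|\Tr(z^i)\|\leq\eta\qquad(0<i<\ell).
\end{equation}

Set $P:=\prod_{s\in\beta(Z)}(\beta-s)\in T_0$. Then $\|P\|=1$, $\|P'\|\leq\eta$, and the reduction of $P$ has degree $|Z|$. It follows that the zeros of $P$ in the closed unit disc are simple and are exactly the points of $Z$. Therefore $F=PG$ with $0\not=G\in T$, and $\Tr(G)=0$. Write
\[ G=\sum_{i=0}^{\ell-1}g_i(\beta)z^i,\qquad\mu:=\max_{0<i<\ell}\|g_i\|. \]
From $\ell g_0=-\sum_{i>0}g_i\Tr(z^i)$ and \eqref{trace-eq} we get $\|G\|\leq\eta\mu/|\ell|$. Thus $\mu>0$ and
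\begin{equation} \label{mu-eq}
\eta\|G\|<\mu.
\end{equation}
In the identity
\[ zG'=\sum_{i>0}ig_i(\beta)z^i+z\beta'\sum_{i\geq0}g_i'(\beta)z^i \]
the first term has norm $\mu$ and the second has norm at most $\eta\|G\|$. So $\|zG'\|=\mu$ by \eqref{mu-eq}. Similarly, in
\[ zF'=zG'P+zP'G \]
the first term has norm $\mu$ and the second has smaller norm. After scaling to norm one, $zF'$ and $zG'P$ therefore have the same reduction, which is a polynomial of degree at least $1+|Z|$. This degree is the number of zeros of $zF'$ in the closed unit disc. \end{proof}

\subsection{Logarithms}

Let $\hat E\subset E(\C_\ell)$ be the formal group of a semistable model of $E_{/\C_\ell}$. The quotient $E(\C_\ell)/\hat E$ is a torsion group, so the formal logarithm attached to $\omega$ extends uniquely to a homomorphism $\log:E(\C_\ell)\rightarrow\C_\ell$. The next fact is well known.

\begin{lem} \label{log-lem}
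If $u:\D\rightarrow E$ is an analytic map then $\log\circ u$ is given by a power series converging on $\D$, and its differential is $u^*\omega$.
\end{lem}

\begin{proof} It is enough to see that $u(\D)$ lies in a single coset of $\hat E$. If $E_{/\C_\ell}$ has good reduction, the restriction of $u$ to a closed subdisc has constant reduction, because there is no non-constant map from a rational curve to an elliptic curve. If $E_{/\C_\ell}$ is a Tate curve, then $u$ lifts to an invertible function on $\D$, and such a function is a constant times a function with values in the $1$-units. \end{proof}

\section{Torsion values of maps from modular curves}

\subsection{The curve $Y$} \label{Y-subsec}

Throughout this section we fix a prime $\ell$, an integer $k$ such that
\begin{equation} \label{k-eq}
\ell^{k-1}\geq3,
\end{equation}
and an integer $n\geq3$ prime to $\ell$. For $i\geq1$ let $Y_i$ be the complete modular curve over $\bar\Q$ whose non-cuspidal points classify quadruples $(A,\alpha,C,e)$, where $\alpha$ is a basis of $A[n]$ with a fixed Weil pairing, $C\subset A$ is cyclic of order $\ell^i$, and $e$ generates $C[\ell]$. These curves are connected. Set $Y:=Y_k$ and let
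\[ \beta:Y\longrightarrow Y_{k-1},\qquad(A,\alpha,C,e)\longmapsto(A,\alpha,\ell C,e). \]
This map has degree $\ell$ and is \'etale away from the cusps. Let $d_Y$ be the degree of $Y$ over the $j$-line. Since there are no elliptic points, the genus formula gives
\begin{equation} \label{genus-eq}
2g(Y)-2<d_Y/6.
\end{equation}
A given curve $A$ carries $2d_Y$ triples $(\alpha,C,e)$, and $\mathrm{Aut}(A)$ permutes them freely.

\subsection{Canonical subgroups}

For an elliptic curve $A_{/\C_\ell}$ let $v(A)\in[0,1]$ be the truncated valuation of the Hasse invariant, with $v(A)=0$ if $A$ has bad reduction. We recall the results of Katz and Lubin (\cite[Theorems 3.1 and 3.10.7]{k}; see also \cite[\S 3]{bu}).
\begin{itemize}
\item[(a)] If $v(A)<\ell/(\ell+1)$ then $A$ has a canonical subgroup $H(A)$ of order $\ell$, which varies analytically with $A$. For a Tate curve it is $\boldsymbol\mu_\ell$. If $A$ has good reduction, the isogeny $A\rightarrow A/H(A)$ is congruent to Frobenius modulo elements of valuation at least $1-v(A)$.
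\item[(b)] If $C\subset A$ has order $\ell$ and is not canonical (which is automatic if $v(A)\geq\ell/(\ell+1)$), then $v(A/C)=\min\{v(A)/\ell,1/(\ell+1)\}$ and $H(A/C)=A[\ell]/C$.
\item[(c)] If $v(A)<1/(\ell+1)$ then $v(A/H(A))=\ell v(A)$, and $A[\ell]/H(A)$ is not canonical in $A/H(A)$.
\end{itemize}

\begin{dfn}
A non-cuspidal point $(A,\alpha,C,e)\in Y(\C_\ell)$ is \emph{admissible} if $C[\ell]$ is not canonical.
\end{dfn}

The set of admissible points is a union of fibres of $\beta$. For given $A$ and $\alpha$, a proportion of at least $\ell/(\ell+1)$ of the pairs $(C,e)$ give admissible points.

\begin{lem} \label{discs-lem}
The admissible points are covered by pairwise disjoint open discs in the rigid space attached to $Y_{/\C_\ell}$ with the following property: $\beta$ maps each of them onto an open disc in $Y_{k-1}$, and is given in suitable coordinates by a series close to Frobenius.
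\end{lem}

\begin{proof} Let $X$ be the smooth proper modular curve of full level $n$ over $\Z_\ell$, with all its components. Put $v_i:=1/(\ell^{i-1}(\ell+1))$ and let $\cU_i$ be the set of non-cuspidal points $(A',\alpha')\in X(\C_\ell)$ with $v(A')\leq v_i$. Division by the canonical subgroup gives an analytic map $\Phi:\cU_k\rightarrow\cU_{k-1}$.

We first partition $\cU_k$ into open discs on which $\Phi$ is close to Frobenius. Let $x\in X(\bar\F_\ell)$ and let $t$ be a local parameter at $x$ over the Witt vectors of $\bar\F_\ell$. Let $t'$ be the conjugate parameter at the image of $x$ under Frobenius.
\begin{itemize}
\item If $x$ is ordinary we take the whole residue disc. By (a), $|\Phi^*t'-t^\ell|\leq|\ell|$ on it.
\item If $x$ is supersingular then $v(A')=v(t)$ as long as $v(t)<1$, because the Hasse invariant has simple zeros. We take the discs $\{|t-t_0|<|t_0|\}$ with $0<v(t_0)\leq v_k$, and define coordinates by $t=t_0(1+z)$ and $t'=t_0^\ell(1+z')$. By (a) and \eqref{k-eq},
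\[ v\bigl(\Phi^*z'-z^\ell\bigr)\geq1-(\ell+1)v(t_0)\geq1-\ell^{1-k}\geq2/3. \]
\item If $x$ is a cusp we choose for $t$ and $t'$ roots of order $n$ of the Tate periods, in such a way that $\Phi^*t'=t^\ell$. We take the discs $\{|t-t_0|<|t_0|\}$ with $0<|t_0|<1$, and coordinates as in the previous case.
\end{itemize}

By (c), on $\cU_i$ we can divide by canonical subgroups $i$ times in succession, and the resulting isogeny has a cyclic kernel $H_i\subset A'$ of order $\ell^i$. Let $X_i$ be the curve classifying triples $(A,\alpha,C)$ with $C$ cyclic of order $\ell^i$ and no condition on the Weil pairing. The map
\[ \iota_i:\cU_i\longrightarrow X_i,\qquad(A',\alpha')\longmapsto\bigl(A'/H_i,\ \alpha'\bmod H_i,\ A'[\ell^i]/H_i\bigr) \]
is a section of an \'etale cover followed by an Atkin--Lehner automorphism, so it is an open immersion. By (b), the image of $\iota_k$ contains every triple for which $C[\ell]$ is not canonical. Moreover, $\iota_k$ followed by $C\mapsto\ell C$ equals $\iota_{k-1}\circ\Phi$.

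It remains to add the generator $e$. Away from the cusps, $Y_i$ is a cyclic \'etale cover of degree $\ell-1$ of a component of $X_i$. Such a cover is trivial over an open disc, since by Kummer theory it is trivial over each closed subdisc. We take all the liftings to $Y$ of the images under $\iota_k$ of the discs above. By connectedness $\beta$ maps each of them to a single lifting of the corresponding disc in $X_{k-1}$, and there it is given by $\Phi$. \end{proof}

\subsection{The basic inequality}

For a morphism $u:Y\rightarrow E$, let $\beta_*u:Y_{k-1}\rightarrow E$ be the morphism obtained by summing $u$ over the fibres of $\beta$.

\begin{pro} \label{key-pro}
Let $u:Y\rightarrow E$ be a non-constant morphism over $\bar\Q$ such that $\beta_*u$ is a constant torsion point. Let $Z$ be a finite set of admissible points which is a union of fibres of $\beta$. If $u(Z)$ consists of torsion points then $|Z|<d_Y/6$.
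\end{pro}

\begin{proof} Let $\mathcal D$ be one of the discs of Lemma \ref{discs-lem}. Since $\beta$ has degree $\ell$ both on $\mathcal D$ and on $Y$, the disc $\mathcal D$ is a union of fibres of $\beta$. By Lemma \ref{log-lem} the function $F:=\log\circ u$ is analytic on $\mathcal D$, and $dF=u^*\omega\not=0$. The trace of $F$ along $\beta$ is $\log(\beta_*u)=0$, and $F$ vanishes on $Z\cap\mathcal D$. By Lemma \ref{rolle-lem}, $u^*\omega$ has at least $|Z\cap\mathcal D|$ zeros in $\mathcal D$. The discs are disjoint, so $|Z|\leq2g(Y)-2$, and we conclude by \eqref{genus-eq}. \end{proof}

\begin{cor} \label{key-cor}
Let $u$ be as in Proposition \ref{key-pro} and let $A_{/\bar\Q}$ be any elliptic curve. Then $u$ takes a value of infinite order at some point of $Y$ above $j(A)$.
\end{cor}

\begin{proof} Otherwise we could take for $Z$ the set of all admissible points above $j(A)$. But then
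\[ |Z|\geq\frac{\ell}{\ell+1}\cdot\frac{2d_Y}{|\mathrm{Aut}(A)|}\geq\frac23\cdot\frac{d_Y}{3}>\frac{d_Y}{6}.\qedhere \]
\end{proof}

\section{Proof of Theorems \ref{main-thm} and \ref{fibre-thm}} \label{proof-sec}

\begin{proof}[Proof of Theorem \ref{fibre-thm}] By assumption we can write $N=\ell^kM$ with $\ell\nmid M$ and $\ell^{k-1}\geq3$. Let $n\geq3$ be a multiple of $M$ prime to $\ell$. The first vector of a basis $\alpha$ of $A[n]$ determines a cyclic subgroup $L_\alpha\subset A$ of order $M$. Set
\[ u(A,\alpha,C,e):=\varphi(A,L_\alpha+C). \]
This morphism is non-constant, and $\beta_*u$ is a constant torsion point by \eqref{old-eq}. Now apply Corollary \ref{key-cor}. \end{proof}

\begin{proof}[Proof of Theorem \ref{main-thm}] If Theorem \ref{fibre-thm} applies, take $A=E$. If it does not, then some odd prime $p$ divides $N$ exactly, because $N\geq11$. This case is due to Wuthrich (\cite{w}), and we recall the argument.

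We have $E(\C_p)\cong\C_p^\times/q_E^{\Z}$ with $v(q_E)\geq1$. Apply Lemma \ref{log-lem}, over $\C_p$, to the map $q\mapsto\varphi(\mathbb G_m/q^{\Z},\boldsymbol\mu_N)$, which extends analytically to $q=0$ with value $\varphi(\infty)=0$. For $C=\boldsymbol\mu_N$ we find that $\log P_C$ is a non-zero multiple of
\[ \sum_{m\geq1}\frac{a_m}{m}q_E^m. \]
As $p$ is odd, the first term has strictly smaller valuation than all the others. Hence $\log P_C\not=0$. \end{proof}

\section{Relations among self-points: proof of Theorem \ref{full-thm}}

\subsection{The representation $W$}

Fix a basis of $E[N]$, so that $GL_2(\Z/N\Z)$ acts on $\cC=\PP^1(\Z/N\Z)$ and $W=\bigotimes_{p|N}W_p$.

Each $W_p$ is absolutely irreducible. Indeed, let $p^k\|N$. The group $GL_2(\Z/p^k\Z)$ has $k+1$ orbits on pairs of points of $\PP^1(\Z/p^k\Z)$. On the other hand, the permutation module is a sum of $k+1$ non-zero pieces, one for each level $p^i$ with $0\leq i\leq k$. So all these pieces are absolutely irreducible, and $W_p$ is the last one. It follows that $W$ is absolutely irreducible too.

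\begin{lem} \label{generic-lem}
Let $\mathcal E_{/\Q(t)}$ be an elliptic curve with $j$-invariant $t$, and identify its cyclic subgroups of order $N$ with $\cC$ by means of any basis of $\mathcal E[N]$. If $0\not=\xi\in W$ is integer-valued then the point $\sum_C\xi(C)\varphi(\mathcal E,C)$ does not belong to $E(\bar\Q)$.
\end{lem}

\begin{proof} The Galois group of $\Q(t)$ acts on $\cC$ through the whole of $GL_2(\Z/N\Z)/\{\pm1\}$. Hence the $\xi\in W$ for which the sum lies in $E(\bar\Q)\otimes\Q$ form a subrepresentation. If this were all of $W$ then, by \eqref{old-eq}, each $\varphi(\mathcal E,C)$ would lie in $E(\bar\Q)$, and $\varphi$ would be constant. \end{proof}

From now on $E$ is as in Theorem \ref{full-thm}. Let $G$ be the image of $\rho_{E,N}$ and let $U\subset W$ be the kernel of the map in Conjecture \ref{conj}. Then $U$ is $G$-stable. Moreover $U\not=W$, by \eqref{old-eq} and Theorem \ref{main-thm}.

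\begin{lem} \label{support-lem}
Suppose that $U\not=0$. Then there are an odd prime $\ell$ with $\ell^k\|N$, $k\geq2$, a cyclic subgroup $D\subset E$ of order $\ell^{k-1}$, and a non-zero $\xi\in U$ supported on the subgroups $C\in\cC$ which contain $D$.
\end{lem}

\begin{proof} Since $W$ is irreducible, $G$ must have index $2$. So $G$ is the kernel of a quadratic character $\epsilon=\prod_p\epsilon_p$ of $GL_2(\Z/N\Z)$, and $W=U\oplus g_0U$ for $g_0\notin G$. Let $J$ be the operator equal to $1$ on $U$ and to $-1$ on $g_0U$. Then
\begin{equation} \label{J-eq}
gJg^{-1}=\epsilon(g)J\qquad\text{for all $g\in GL_2(\Z/N\Z)$.}
\end{equation}
Each $\rho_{E,p^k}$ is surjective, so at least two of the $\epsilon_p$ are non-trivial. Thus $\epsilon_\ell\not=1$ for some odd $\ell$, and necessarily $\epsilon_\ell=\chi\circ\det$ where $\chi$ is the Legendre symbol modulo $\ell$. Let $\ell^k\|N$.

By \eqref{J-eq}, an element $g$ with $\epsilon(g)=-1$ has trace zero on $W$. Suppose that $k=1$, and let $g$ be equal to $\smat a001$ at $\ell$, with $\chi(a)=-1$, and to the identity at the other primes. It has two fixed points on $\PP^1(\F_\ell)$, so its trace on $W_\ell$ is $1$ and its trace on $W$ is non-zero. Hence $k\geq2$.

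Let $C=\langle x\rangle$ and $C'=\langle x+\ell^{k-1}x'\rangle$ be points of $\PP^1(\Z/\ell^k\Z)$ with $\ell C=\ell C'$. The number $\chi(C,C'):=\chi(\det(x,x'))$ depends only on $C$ and $C'$. Define an operator on $W_\ell$ by
\[ (J_\ell\xi)(C):=\sum_{\ell C'=\ell C}\chi(C,C')\xi(C'). \]
Each fibre of $C\mapsto\ell C$ is an affine line over $\F_\ell$, on which $J_\ell$ is convolution with $\pm\chi$. So $J_\ell$ is invertible on $W_\ell$. Clearly $gJ_\ell g^{-1}=\epsilon_\ell(g)J_\ell$ for $g\in GL_2(\Z/\ell^k\Z)$.

By \eqref{J-eq} and Schur's lemma, $J=J_\ell\otimes J'$ for some operator $J'$ on $\bigotimes_{p\not=\ell}W_p$. Therefore, for every $D$, the operator $J$ commutes with multiplication by the characteristic function of $\{C\in\cC\mid C\supset D\}$. These projectors preserve $U=\ker(J-1)$ and their sum is the identity, whence the claim. \end{proof}

\subsection{End of the proof}

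Suppose that $U\not=0$, and take $\ell$, $k$, $D$, $\xi$ as in Lemma \ref{support-lem}, with $\xi$ integer-valued. Write $N=\ell^kM$, let $n\geq3$ be a multiple of $M$ prime to $\ell$, and consider the curve $Y$ of \S\ref{Y-subsec}. Fix a primitive $\ell$th root of unity $\zeta$.

Let $y=(A,\alpha,C,e)\in Y$. The basis $\alpha$ labels the cyclic subgroups of $A$ of order $M$ as $L_s$, with $s\in\PP^1(\Z/M\Z)$. Choose a generator $x$ of $C$ with $\ell^{k-1}x=e$, and a point $e'\in A[\ell]$ whose Weil pairing with $e$ is $\zeta$. For $b\in\F_\ell$ put $C_b:=\langle x+be'\rangle$. Since $k\geq2$, this subgroup does not depend on the choice of $x$ and $e'$. The $C_b$ are all the cyclic subgroups of order $\ell^k$ containing $\ell C$.

Choose a point $y_0=(E,\alpha_0,C_0,e_0)$ with $\ell C_0=D$, and use the labels at $y_0$ to view $\xi$ as a function of $(s,b)$. Define a morphism $u:Y\rightarrow E$ by
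\[ u(y):=\sum_{s,b}\xi(s,b)\,\varphi(A,L_s+C_b). \]
It is non-constant by Lemma \ref{generic-lem}. Moving $y$ in its fibre under $\beta$ translates the label $b$, and $\sum_b\xi(s,b)=0$ for each $s$. Hence $\beta_*u=0$.

The group $SL_2(\Z/n\ell^k\Z)$ acts transitively on the triples $(\alpha,C,e)$ on $E$, and
\[ u(hy_0)=\sum_{C\in\cC}\xi(C)P_{hC}. \]
This point is torsion whenever the reduction of $h$ modulo $N$ lies in $G$. Such $h$ form a subgroup of index at most $2$. This subgroup contains the factor $SL_2(\Z/\ell^k\Z)$, which is generated by elements of odd order.

Thus, for at least half of the bases $\alpha$, the point $u(E,\alpha,C,e)$ is torsion for all $(C,e)$. Let $Z$ be the set of admissible points obtained in this way. It is a union of fibres of $\beta$, and since $\mathrm{Aut}(E)=\{\pm1\}$ we have
\[ |Z|\geq\frac12\cdot\frac{\ell}{\ell+1}\cdot d_Y\geq\frac{3d_Y}{8}. \]
This contradicts Proposition \ref{key-pro}, and Theorem \ref{full-thm} is proved. \qed

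\section{Individual self-points: proof of Theorem \ref{every-thm}}

If the Galois action on $\cC$ is transitive then Theorem \ref{main-thm} already shows that every $P_C$ has infinite order. In general we argue according to the size of the denominator of $j(E)$.

We may assume that $B\geq5$. Write $N=N_1N_2$, where $N_1$ is the part of $N$ supported on the primes $p\leq B$. The exponents in the conductor of an elliptic curve over $\Q$ are at most $8$, so $N_1$ is bounded in terms of $B$.

\subsection{Galois conjugates}

\begin{lem} \label{galois-lem}
Let $N=N'N''$ with $(N',N'')=1$, and suppose that every prime $\ell|N''$ is at least $7$ and has $\rho_{E,\ell}$ surjective. Then two elements of $\cC$ with the same $N'$-part are Galois conjugate.
\end{lem}

\begin{proof} This is a standard argument (cf. \cite[Ch. IV, \S 3.4]{s1}). Let $\ell^k\|N''$ and let $K$ be the subgroup of the image of $\rho_{E,N}$ acting trivially on $E[N/\ell^k]$. The simple group $PSL_2(\F_\ell)$ is not a subquotient of $GL_2(\Z/m\Z)$ when $\ell\nmid m$, so it is a composition factor of $K$. Hence the commutator subgroup of $K$ maps onto $SL_2(\F_\ell)$, and therefore equals $SL_2(\Z/\ell^k\Z)$. This group is transitive on $\PP^1(\Z/\ell^k\Z)$. \end{proof}

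\subsection{Expansions at cusps: large denominators}

For $\gamma\in SL_2(\Z)$ with $\gamma\equiv1\pmod{N_2}$ we can write
\[ f|_2\gamma=\sum_{r>0}c_r(\gamma)q^r,\qquad r\in\tfrac1{N_1}\Z. \]
The coefficients are algebraic and have bounded denominators. Let $r_0$ be the least $r$ with $c_r(\gamma)\not=0$.

\begin{lem} \label{fourier-lem}
\begin{itemize}
\item[1.] The number $r_0$ is a product of integral powers of primes dividing $N_1$.
\item[2.] The pair $(r_0,c_{r_0}(\gamma))$ lies in a finite set depending only on $B$. There is also a positive integer, depending only on $B$, whose product with every $c_r(\gamma)$ is an algebraic integer.
\end{itemize}
\end{lem}

\begin{proof} Let $\bigotimes_p\Pi_p$ be the finite part of the automorphic representation of $f$, and let $\cW_p$ be the Whittaker newvector of $\Pi_p$, with $\cW_p(1)=1$. The Whittaker expansion (cf. \cite{cs}) reads
\[ c_r(\gamma)=r\prod_p\cW_p\bigl(\smat r001\gamma^{-1}\bigr). \]
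Write $r=r_1r'$, where $r_1$ is a product of powers of primes dividing $N_1$ and $r'$ is prime to $N_1$. For $p\nmid N_1$ the matrix $\gamma$ fixes the newvector. These primes therefore contribute $a_{r'}/r'$ to the product, with $a_{r'}:=0$ if $r'\notin\Z$. For $p|N_1$ the newvector is fixed by $\smat{r'}001$. Consequently
\[ c_r(\gamma)=a_{r'}\,c_{r_1}(\gamma'), \]
where $\gamma'\equiv\smat{r'}001\gamma\smat{r'}001^{-1}\pmod{N_1}$ and $\gamma'\equiv1\pmod{N_2}$. Since $f$ has rational coefficients, $f|_2\gamma'$ is a Galois conjugate of $f|_2\gamma$ (see \cite{bn}). So $c_r(\gamma)$ is the product of the integer $a_{r'}$ and a conjugate of $c_{r_1}(\gamma)$. This proves part 1.

It also reduces part 2 to showing that only finitely many sequences $(c_{r_1}(\gamma))_{r_1}$ occur. Such a sequence depends only on $N_1$, on $\gamma$ modulo $N_1$ and on the $\Pi_p$ with $p|N_1$. In turn, $\Pi_p$ is determined by the Weil--Deligne representation of $E_{/\Q_p}$, and for each $p$ there are finitely many of these. In the potentially multiplicative case it is a quadratic twist of the special representation. In the potentially good case it is semisimple, it becomes unramified over an extension of $\Q_p$ of bounded degree, and it is determined by finitely many traces, which are integers subject to the Weil bounds. \end{proof}

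\begin{pro} \label{large-pro}
There is a constant $c(B)\geq1$ with the following property. If $E$ is as in Theorem \ref{every-thm} and $|j(E)|_p>c(B)$ for some prime $p$, then every self-point of $E$ has infinite order.
\end{pro}

\begin{proof} Write $E(\C_p)\cong\C_p^\times/q_E^{\Z}$, so that $|q_E|_p=1/|j(E)|_p$. By Lemma \ref{galois-lem} it suffices to treat the $C\in\cC$ whose $N_2$-part is $\boldsymbol\mu_{N_2}$. Fix an $N$th root of $q_E$ and a primitive $N$th root of unity $\zeta_N$. Such a $C$ is generated by $q_E^{y/N}\zeta_N^x$, where $(y,x)$ is the bottom row of some $\gamma\in SL_2(\Z)$ with $\gamma\equiv1\pmod{N_2}$.

Apply Lemma \ref{log-lem} to the disc with parameter $q^{1/N}$, and recall that $\varphi$ takes cusps to torsion points. We find that $\log P_C$ is a non-zero multiple of
\[ \sum_{r\geq r_0}\frac{c_r(\gamma)}{r}q_E^r. \]
Put $m:=N_1r$ and $m_0:=N_1r_0$, and note that $|1/r|_p\leq m$. By Lemma \ref{fourier-lem}, for $m>m_0$ the quotient of the term of index $r$ by the first term has absolute value at most
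\[ \kappa\,m\,|q_E|_p^{(m-m_0)/N_1}, \]
where $\kappa\geq1$ depends only on $B$. Since $m\leq m_02^{m-m_0}$, this is less than $1$ for all $m>m_0$ as soon as $|j(E)|_p>(2\kappa m_0)^{N_1}$. In that case $\log P_C\not=0$. Both $m_0$ and $N_1$ are bounded in terms of $B$, so we are done. \end{proof}

\subsection{Runge's method: bounded denominators}

The next lemma is a form of Runge's method on modular curves, for which see the work of Bilu and Parent \cite{bp}.

\begin{lem} \label{runge-lem}
Fix positive integers $m$ and $m'$. There are only finitely many $j\in\frac1{m'}\Z$ for which some elliptic curve over $\Q$ with invariant $j$ has a non-transitive Galois action on its cyclic subgroups of order $m$.
\end{lem}

\begin{proof} Such a curve gives a rational point $x$ on the modular curve $X_H$, where $H\subset GL_2(\Z/m\Z)$ is the stabilizer of a proper non-empty subset of $\PP^1(\Z/m\Z)$. There are finitely many such $H$, so we may fix one.

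A cusp of $X_H$ corresponds to the Tate curve together with a set of cyclic subgroups of order $m$. Divide the cusps into two classes according to whether this set contains $\boldsymbol\mu_m$. Both classes are non-empty and Galois stable. Choose non-constant functions $h_1,h_2\in\Q(X_H)$ with poles only in the first and in the second class, respectively.

Each $h_i$ is integral over $\Q[j]$, so $h_i(x)$ is a rational number with bounded denominator. Since $h_1$ and $h_2$ have no common pole, $\min\{|h_1|,|h_2|\}$ is bounded on $X_H(\C)$. Hence $h_1(x)$ or $h_2(x)$ lies in a fixed finite set, and there are finitely many $x$. \end{proof}

\subsection{Quadratic twists}

\begin{pro} \label{twist-pro}
Let $j\in\Q$ be the invariant of a curve without complex multiplication. Only finitely many elliptic curves over $\Q$ with invariant $j$ have a self-point of finite order.
\end{pro}

\begin{proof} Fix one curve with invariant $j$. Let $\Sigma$ be the set consisting of $2$, $3$, $5$, its bad primes, and the primes at which its mod $\ell$ representation is not surjective. This set is finite by \cite{s2}. Every $E$ with invariant $j$ is the twist of a curve $E_0$ with good reduction outside $\Sigma$ by the primitive quadratic character $\chi$ modulo $d$, where $d$ is square-free and prime to $\Sigma$. There are finitely many such $E_0$, so we fix one and show that $d$ is bounded.

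Let $M$ be the conductor of $E_0$, so that $N=Md^2$. Let $\varphi_0:X_0(M)\rightarrow E_0(\C)=\C/\Lambda$ be a modular parametrization. Fix $\tau_0$ with $j(\tau_0)=j$ and put $A:=\C/(\Z+\Z\tau_0)$. Suppose that $d>1$ and that $E$ has a self-point of finite order. By Lemma \ref{galois-lem} there is a cyclic subgroup $L\subset A$ of order $M$ such that $P_{L+D}$ is torsion for \emph{all} cyclic $D$ of order $d^2$. We may regard $L=\langle(x+y\tau_0)/M\rangle$ as fixed, with $(y,x)$ the bottom row of a fixed $\gamma_L\in SL_2(\Z)$.

\emph{Step 1: relations on $E_0$.} The map $\tau\mapsto\sum_{a\bmod d}\chi(a)\varphi_0(\tau+a/d)$ vanishes at $\infty$, and its differential is a non-zero multiple of $f(\tau)d\tau$. As $E$ has no complex multiplication, this map and $\varphi$ have a common non-zero integer multiple, once $E$ and $E_0$ are identified over $\C$. For $b\in\Z/d\Z$ put
\[ D_b:=\big\langle(1+db\tau_0)/d^2\big\rangle,\qquad Q_b:=\varphi_0\bigl(A/D_b,(L+D_b)/D_b\bigr). \]

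Given $c\in\Z/d\Z$, choose $\gamma\in SL_2(\Z)$ congruent to $\gamma_L$ modulo $M$ and to $\smat10{dc}1$ modulo $d^2$. Then $\varphi(\gamma\tau_0)=P_{L+D_c}$. For $a$ prime to $d$ and any $\tau$, the lattice $\frac1d\bigl(\Z+\Z(\tau+a/d)\bigr)$ contains $\Z+\Z\tau$, and the quotient is generated by $a/d^2+\tau/d$. Hence $\varphi_0(\gamma\tau_0+a/d)=Q_{c+a^{-1}}$. It follows that $\sum_b\chi(b)Q_{b+c}$ is torsion for every $c$.

Since Gauss sums do not vanish, the translates of $\chi$ span over $\Q$ the space of functions on $\Z/d\Z=\prod_{\ell|d}\F_\ell$ whose sum in each variable is zero. Therefore
\begin{equation} \label{kappa-eq}
\sum_b\kappa(b)Q_b\quad\text{is torsion for every integer-valued $\kappa$ in this space.}
\end{equation}
The $Q_b$ are fixed by all Galois elements acting as scalars on the torsion of $E_0$. By the open image theorem (\cite{s2}) these scalars form an open subgroup of $\hat\Z^\times$. So the points \eqref{kappa-eq} are killed by an integer $m$ which does not depend on $d$.

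\emph{Step 2: small differences vanish.} Write
\[ \varphi_0\bigl(\gamma_L(Mz)\bigr)=\varphi_0(\gamma_L\infty)+F(z),\qquad F(z)=\sum_{n\geq n_0}b_n\ee(nz),\quad b_{n_0}\not=0. \]
By part 1 of Lemma \ref{fourier-lem}, applied to $E_0$ with $N_1=M$, the integer $n_0$ is prime to $d$. Put $z_0:=\tau_0/M$. Then $|b_n\ee(nz_0)|\ll\theta^n$ for some $\theta<1$.

The same description of lattices shows that $Q_b=\varphi_0\bigl(\gamma_L(\tau_0+Ma/d)\bigr)$ whenever $Mab\equiv1\pmod d$. Write $a/d\equiv\sum_{\ell|d}t_\ell/\ell\pmod{\Z}$. Then $(t_\ell)\mapsto b$ is a product of permutations of the sets $\F_\ell^\times$. So we may apply \eqref{kappa-eq} to the mixed difference based at a point $t=(t_\ell)$ with $1\leq t_\ell\leq\ell-2$ for all $\ell$. This gives
\[ \Delta(t):=\sum_{n\geq n_0}b_n\ee(nz_0)\prod_{\ell|d}\ee(nt_\ell/\ell)\bigl(\ee(n/\ell)-1\bigr)\in\tfrac1m\Lambda. \]

Let $\ell_0$ be the largest prime factor of $d$ and let $\nu(n)$ be the number of primes up to $7n$. Since $|\ee(n/\ell)-1|\leq\min\{2,2\pi n/\ell\}$, the product above has absolute value at most $2^{\nu(n)}\cdot2\pi n/\ell_0$. As $\nu(n)=o(n)$, we obtain $|\Delta(t)|\ll1/\ell_0$, uniformly in $t$ and $d$. Now $\ell_0\rightarrow\infty$ with $d$ and $\frac1m\Lambda$ is discrete. Hence $\Delta(t)=0$ for all $t$ if $d$ is large.

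\emph{Step 3: conclusion.} For such $d$ we have
\[ \sum_t\Big(\prod_{\ell|d}\kappa_\ell(t_\ell)\Big)F\Big(z_0+\sum_{\ell|d}t_\ell/\ell\Big)=0 \]
for all functions $\kappa_\ell:\F_\ell\rightarrow\C$ which vanish at $0$ and have sum zero, because these are spanned by the differences used in Step 2. Take $\kappa_\ell(t):=\ee(-n_0t/\ell)-\ee(n_0t/\ell)$. We get a relation
\[ \sum_n\pm\,b_n\ee(nz_0)=0, \]
where $n$ runs over the integers $n\geq n_0$ with $n^2\equiv n_0^2\pmod d$. Every such $n$ other than $n_0$ exceeds $\sqrt d$. Hence $0<|b_{n_0}\ee(n_0z_0)|\ll\theta^{\sqrt d}$, and $d$ is bounded. \end{proof}

\subsection{End of the proof}

Let $E$ be as in Theorem \ref{every-thm}, and suppose that it has a self-point of finite order. By Proposition \ref{large-pro}, the denominator of $j(E)$ is bounded in terms of $B$. By Theorem \ref{main-thm} the Galois action on $\cC$ is not transitive. By Lemma \ref{galois-lem}, it is then not transitive on the cyclic subgroups of order $N_1$ either. Since $N_1$ is bounded, Lemma \ref{runge-lem} leaves finitely many values of $j(E)$. Proposition \ref{twist-pro} leaves finitely many curves for each of them. \qed

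\section{Final remarks} \label{final-sec}

Corollary \ref{key-cor} also applies to modular points in division towers. These go back to Harris (\cite{h}), and for $A=E$ they are studied in \cite{w} under additional hypotheses. Let $\ell\nmid N$, let $k$ satisfy \eqref{k-eq} and let $A_{/\bar\Q}$ be arbitrary. With $n=N$, consider on $Y$ the maps
\[ \psi(A,\alpha,C,e):=\varphi\bigl(A/C,(L_\alpha+C)/C\bigr),\qquad u:=\ell\psi-(\beta_*\psi)\circ\beta, \]
where $L_\alpha$ is generated by the first vector of $\alpha$. Then $\beta_*u=0$. Moreover $u$ is non-constant, because at a suitable cusp $u^*\omega$ is a non-zero multiple of $\sum_{\ell\nmid m}a_mq^{m/\ell^k}dq/q$. So there are a basis $\alpha$ and cyclic subgroups $C,C'\subset A$ of order $\ell^k$, with $\ell C=\ell C'$, such that the corresponding values of $\psi$ differ by a point of infinite order. This holds at every level $k$ satisfying \eqref{k-eq}, whatever the reduction of $A$ at $\ell$.

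Two parts of Conjecture \ref{conj} remain open. The first is the non-triviality of every single self-point for the finitely many curves allowed by Theorem \ref{every-thm} with $B=37$, and for hypothetical curves with a non-surjective bad prime larger than $37$. The second is the absence of further relations for curves not covered by Theorem \ref{full-thm}. Theorem \ref{main-thm} settles this whenever $W$ is irreducible as a Galois module. When it is not, Proposition \ref{key-pro} can exclude a relation only if its conjugates produce torsion values at one sixth or more of the points above $j(E)$, and for small Galois images they need not do so.

\end{document}
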